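\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\PH}{PH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}

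\title{The sixth cohomology of moduli spaces of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $H^6(\Mbar_{g,n};\QQ)$ is spanned by tautological classes for all $g$ and $n$. The Hodge and Tate conjectures in codimension three follow for every moduli space of stable pointed curves. The cases that were open are $g=7,8,9$. We treat the first two by stratifying the moduli space of smooth curves, and the third by a reduction to curves without marked points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

This paper completes the proof that the sixth cohomology of the moduli spaces of stable curves is tautological, and draws the consequences for algebraic cycles.

Let $\Mbar_{g,n}$ be the moduli stack of stable $n$-pointed curves of genus $g$, where $2g-2+n>0$. Unless otherwise stated, we work over $\CC$ and take cohomology with rational coefficients. The \emph{tautological ring} $RH^*(\Mbar_{g,n})\subset H^*(\Mbar_{g,n})$ is the span of the boundary strata decorated with $\kappa$ and $\psi$ classes. It contains all of $H^2$ by Arbarello--Cornalba \cite{AC98}, and all of $H^4$ by Canning--Larson--Payne \cite{CLP}. It is known to contain all of $H^6$ when $g\notin\{7,8,9\}$; see \cite{CLP} and \cite[\S3]{Pay}. We remove this exception.

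\begin{maintheorem}\label{thm:A}
For all $g$ and $n$, we have $H^6(\Mbar_{g,n})=RH^6(\Mbar_{g,n})$.
\end{maintheorem}

\begin{maincorollary}\label{cor:B}
The following hold for all $g$ and $n$.
\begin{enumerate}
\item The Hodge conjecture is true for cycles of codimension $3$ on $\Mbar_{g,n}$.
\item The Tate conjecture is true for cycles of codimension $3$ on $\Mbar_{g,n}$ over every finitely generated field.
\item The pairing $RH^6(\Mbar_{g,n})\times RH^{6g-12+2n}(\Mbar_{g,n})\to\QQ$ is perfect.
\end{enumerate}
\end{maincorollary}

\noindent See Section~\ref{sec:conclusion}. Parts (1) and (2) settle the cases of codimension $3$ left open in Payne's survey \cite[Theorem~1]{Pay}.

The weight filtration reduces Theorem~\ref{thm:A} to a statement about smooth curves.

\begin{maintheorem}\label{thm:C}
For $g\in\{7,8,9\}$ and every $n\ge0$, the group $W_6H^6(\cM_{g,n})$ is spanned by monomials in the $\kappa$ and $\psi$ classes.
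\end{maintheorem}

\noindent{\bf Genus seven and eight.} It is enough to treat $n\le4$ (Section~\ref{sec:weights}). We divide $\cM_g$ into three pieces. The open piece consists of Mukai's linear sections of a homogeneous variety. The second is an open part of a Brill--Noether divisor, and consists of complete intersections in $\PP^1\times\PP^3$ or $\PP^2\times\PP^2$. Section~\ref{sec:linear} gives generators for the lowest weight cohomology over both pieces at once, together with a formula for pushing them forward. The third piece has codimension two. Classes supported over it come from divisors, so we only need the Picard group of its generic curve. These steps are carried out in Section~\ref{sec:78}.

\medskip

\noindent{\bf Genus nine.} The cohomology of mapping class groups becomes independent of the number of boundary components slightly earlier than it becomes independent of the genus. In genus $9$ the first of these ranges includes degree $6$, which eliminates the marked points. See Section~\ref{sec:9}.

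\subsection*{Background and earlier work}

The induction on boundary strata by means of weights is due to Arbarello--Cornalba \cite{AC98}. Canning--Larson--Payne \cite{CLP} refine it, reducing each degree to finitely many groups with symplectic local coefficients. Proposition~\ref{prop:five} is a version of their reduction, sharpened by one step using Johnson's theorem. Tautological generation is also expected in degrees $8$ and $10$. We make no claim about those degrees.

{\bf Marked points on curves of small genus.} We use the theorem of Canning--Larson that the Chow rings of $\cM_7$, $\cM_8$ and $\cM_9$ are tautological \cite{CL789}. Treating marked points as independent linear conditions on the equations of a curve is a method of \cite{CLstable}. It is applied to Mukai's model in genus $7$, with few marked points, in \cite{CLP}. Proposition~\ref{prop:generation} is a form of this method. The projective models are due to Mukai \cite{Muk93,Muk95,Muk10} and Ide--Mukai \cite{IM}. The use of degeneracy loci in powers of the universal curve, in Proposition~\ref{prop:push}, follows Faber \cite{Fab}.

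{\bf Stability.} We use Harer's stability theorem \cite{Harer} with the ranges of Boldsen and Randal-Williams \cite{Bol,RW}. The passage from boundary components to marked points follows Looijenga \cite{Loo}.

\part{Pure cohomology of families of pointed curves}

\section{Weights and reductions}\label{sec:weights}

\subsection{Pure cohomology}

Our stacks are quotients of quasi-projective varieties by linear algebraic groups, so their cohomology carries a mixed Hodge structure \cite{Del}. A separated Deligne--Mumford stack has the same rational cohomology as its coarse space. For $Y$ smooth, write $\PH^k(Y)=W_kH^k(Y)$ for the \emph{pure cohomology}.

\begin{lemma}\label{lem:weights}
Let $Y$ be smooth and irreducible, and let $Z\subsetneq Y$ be closed. In \textup{(2)} and \textup{(3)}, assume that $Y$ is open in $\cM_{g,n}$.
\begin{enumerate}
\item The restriction $\PH^k(Y)\to \PH^k(Y\setminus Z)$ is surjective. It is bijective if $Z$ has codimension greater than $k/2$.
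\item Let $\coprod_j Z_j\to Z$ be proper and surjective, with $Z_j$ smooth of dimension $\dim Y-c_j$. The kernel in \textup{(1)} is the sum of the Gysin images of the groups $\PH^{k-2c_j}(Z_j)$.
\item Suppose that each component of $Z$ has codimension at least $2$ or is unirational. Then every class of type $(3,3)$ in $\PH^6(Y)$ that vanishes on $Y\setminus Z$ is the class of an algebraic cycle supported on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are standard consequences of \cite{Del}: the localization sequence is right exact on the lowest weight part of Borel--Moore homology, and proper surjections induce surjections on that part.

For (3), take the $Z_j$ to be resolutions of the components of the coarse space of $Z$, with smooth projective compactifications $\overline Z_j$. Polarizable Hodge structures form a semisimple category. By (1) and (2), the class therefore comes from Hodge classes in the groups $H^{6-2c_j}(\overline Z_j)$. These are algebraic for $c_j\ge3$ trivially, and for $c_j=2$ by the Lefschetz $(1,1)$-theorem. For $c_j=1$ they are algebraic because smooth projective unirational varieties satisfy the Hodge conjecture in codimension $2$ \cite{BS}.
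\end{proof}

\subsection{Removing the boundary}

From now on $g\ge3$. Let $\cC^n$ be the $n$th fiber power of the universal curve over $\cM_g$. It contains $\cM_{g,n}$ as the complement of the diagonals $\Delta_{ij}$. A class on an open substack of $\cC^n$ is \emph{tautological} if it is a polynomial in the $\kappa_a$, the $\psi_i$ and the $\Delta_{ij}$. Such classes are preserved by pushforward along the projections $\cC^{n+1}\to\cC^n$. On $\cM_{g,n}$ they are exactly the restrictions of classes in $RH^*(\Mbar_{g,n})$.

We collect the known results that we use.

\begin{theorem}\label{thm:known}\mbox{}
\begin{enumerate}
\item \cite{AC98,CLP} For every stable pair $(h,m)$, the groups $H^1$ and $H^3$ of $\Mbar_{h,m}$ vanish, and the groups $H^2$, $H^4$ and $H_6$ are spanned by tautological classes. So is $H^6$ if $h\notin\{7,8,9\}$.
\item \cite{CL789} For $g\in\{7,8,9\}$, the rational Chow ring of $\cM_g$ is tautological.
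\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:boundary}
Let $Y$ be open in $\cM_{g,n}$. Then $\PH^2(Y)$ and $\PH^4(Y)$ are tautological, and $\PH^6(Y)$ is of type $(3,3)$. If $\PH^6(\cM_{g,n})$ is tautological, then so is $H^6(\Mbar_{g,n})$.
\end{proposition}

\begin{proof}
The group $\PH^k(Y)$ is a quotient of $H^k(\Mbar_{g,n})$, and $H^6(\Mbar_{g,n})$ is dual to a group spanned by algebraic cycles. This gives the first assertion. The kernel of $H^6(\Mbar_{g,n})\to\PH^6(\cM_{g,n})$ is spanned by pushforwards of classes of degree $4$ along the gluing maps. These are tautological by Theorem~\ref{thm:known}(1) and the K\"unneth formula.
\end{proof}

\subsection{Bounding the number of marked points}

\begin{proposition}\label{prop:five}
If $\PH^6(\cM_{g,n})$ is tautological for $n\le4$, then it is tautological for all $n$.
\end{proposition}

\begin{proof}
Let $\pi\colon\cC\to\cM_g$ be the universal curve and $\VV=R^1\pi_*\QQ$. There is a decomposition $R\pi_*\QQ=\QQ\oplus\VV[-1]\oplus\QQ[-2]$, with the last summand given by $\psi$. Hence
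\[
H^6(\cC^n)=\bigoplus_{A,B}\ \prod_{i\in B}\psi_i\cdot H^{6-|A|-2|B|}(\cM_g,\VV^{\otimes A}),
\]
where $A$ and $B$ are disjoint subsets of $\{1,\dots,n\}$. If some $i$ is not in $A$, the summand consists of pullbacks from $\cC^{n-1}$, possibly multiplied by $\psi_i$.

The remaining summand is $H^{6-n}(\cM_g,\VV^{\otimes n})$. The local system $\VV^{\otimes n}$ is the sum of its traceless part and the images of the maps $\VV^{\otimes(n-2)}\to\VV^{\otimes n}$ that insert the symplectic form. The traceless part is a sum of irreducible symplectic local systems $\VV_\lambda$ with $|\lambda|=n$. We have $H^0(\cM_g,\VV_\lambda)=0$ for $\lambda\ne0$. By Johnson's theorem, $H^1(\cM_g,\VV_\lambda)=0$ unless $\lambda=(1,1,1)$ \cite{Joh,Hain}. So the traceless part contributes nothing when $n\ge5$. Modulo the other summands, inserting the symplectic form in positions $i,j$ is multiplication by $\pm\Delta_{ij}$.

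For $n\ge5$ we thus have a surjection of mixed Hodge structures
\[
\bigoplus_iH^6(\cC^{n-1})\ \oplus\ \bigoplus_i\psi_i\, H^4(\cC^{n-1})\ \oplus\ \bigoplus_{i<j}\Delta_{ij}\,H^4(\cC^{n-2})\longrightarrow H^6(\cC^n).
\]
By strictness it is surjective on pure parts. Now restrict to $\cM_{g,n}$. The third sum vanishes, the second is tautological by Proposition~\ref{prop:boundary}, and the first is tautological by induction on $n$.
\end{proof}

\begin{definition}
Let $\cM^\flat_{g,n}\subset\cM_{g,n}$ be the open substack on which $h^0(x_1+\dots+x_n)=1$. Equivalently, the marked points impose independent conditions on the canonical system. For a stack $B$ over $\cM_g$, put
\[
B_n=B\times_{\cM_g}\cM^\flat_{g,n}.
\]
\end{definition}

\begin{lemma}\label{lem:flat}
If $g\ge7$ and $n\le4$, then $\PH^6(\cM_{g,n})=\PH^6(\cM^\flat_{g,n})$.
\end{lemma}

\begin{proof}
Curves equipped with a $g^1_n$ depend on at most $2g+2n-5$ parameters \cite[Ch.~XXI]{ACG}. So the complement of $\cM^\flat_{g,n}$ has dimension at most $2g+2n-4$, and codimension at least $g+1-n\ge4$. Apply Lemma~\ref{lem:weights}(1).
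\end{proof}

\section{Linear presentations and Brill--Noether classes}\label{sec:linear}

\subsection{Linear presentations}

Let $G$ be a simply connected semisimple group acting transitively on a projective variety $X$. Let $L_1,\dots,L_m$ be line bundles on $X$ such that each $L_j\otimes L_1^{-1}$ is globally generated.

\begin{definition}\label{def:linear}
A \emph{linear presentation} consists of a $G$-equivariant tower
\[
P=P^{(m)}\to\dots\to P^{(0)}=\mathrm{pt}
\]
and an invariant open set $U\subset P$ with the following properties.
\begin{enumerate}
\item $P^{(j)}$ is the Grassmann bundle of subspaces $K_j\subset E_j$ of some fixed dimension. Here $E_j$ is an equivariant quotient bundle of $H^0(X,L_j)\otimes\cO$ on $P^{(j-1)}$. Over each point, the kernel of the quotient map consists of sections vanishing on the subscheme cut out by $K_1,\dots,K_{j-1}$.
\item At each point of $U$, the subscheme cut out by $K_1,\dots,K_m$ is a smooth connected curve $C$ of genus $g$. These curves form a flat family. Moreover $L_1|_C\cong\omega_C$, and $H^0(X,L_1)\to H^0(C,\omega_C)$ is surjective.
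\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:generation}
For any linear presentation and any $n\ge0$, the map
\[
H_G^*(P\times X^n)\longrightarrow\PH^*([U/G]_n)
\]
is surjective. In particular, its target is generated as a ring by the images of $H^*_G(P)$ and of $n$ copies of $H_G^*(X)$.
\end{proposition}

\begin{proof}
Let $I^{(0)}\subset X^n$ be the open set on which $H^0(X,L_1)\to\bigoplus_iL_1|_{x_i}$ is surjective. On this set the evaluation map of every $L_j$ is surjective: multiply by a section of $L_j\otimes L_1^{-1}$ that vanishes at no $x_i$.

Let $I^{(j)}\subset P^{(j)}\times I^{(0)}$ be the locus on which $K_1,\dots,K_j$ vanish at all the $x_i$. Over $I^{(j-1)}$, evaluation descends to a surjection of vector bundles $E_j\to\bigoplus_iL_j|_{x_i}$, and $I^{(j)}$ is a Grassmann bundle of its kernel. Hence $\PH^*([I^{(m)}/G])$ is generated by $\PH^*([I^{(0)}/G])$ and the Chern classes of the $K_j$. By Lemma~\ref{lem:weights}(1), all of these come from $H^*_G(P\times X^n)$.

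By Definition~\ref{def:linear}(2), the open part of $[I^{(m)}/G]$ lying over $U$ is $[U/G]_n$. This proves surjectivity. The last assertion follows from the Leray--Hirsch theorem, since $X$ has no odd cohomology.
\end{proof}

\subsection{Brill--Noether classes}

Fix $r\ge1$ and $d$ with $s=g-d+r>0$, and put $\rho=g-(r+1)s$. Let $\cM'\subset\cM_g$ be open. Let $\cW$ be the reduced closed substack of the relative Picard variety over $\cM'$ consisting of pairs $(C,\alpha)$ with $\deg\alpha=d$ and $h^0(\alpha)\ge r+1$. It is proper over $\cM'$. We assume:
\begin{equation}\label{eq:BN}\tag{BN}
\cW\text{ is irreducible of dimension }3g-3+\rho,\text{ and }h^0(\alpha)=r+1\text{ on all of }\cW.
\end{equation}

Over $\cC^d|_{\cM'}$ we have a curve $\pi$ with a divisor $D=q_1+\dots+q_d$. We also have the evaluation map from the Hodge bundle $\mathbb E=\pi_*\omega$ to the rank $d$ bundle $\mathbb J=\pi_*(\omega|_D)$. Let $\mathbb G$ be the Grassmann bundle of rank $s$ subbundles $\mathbb S\subset\mathbb E$, and let $Z\subset\mathbb G$ be the reduced zero locus of $\mathbb S\to\mathbb J$. By Riemann--Roch and \eqref{eq:BN}, a point of $Z$ is a tuple $(C,q_1,\dots,q_d)$ with $h^0(D)=r+1$. So there is a proper surjection
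\[
p\colon Z\to\cW,
\]
whose fiber over $(C,\alpha)$ is finite and surjective over $|\alpha|\cong\PP^r$.

\begin{definition}
A class in $H^*(\cW_n)$ is a \emph{Brill--Noether class} if its pullback to $Z_n$ is a polynomial in the Chern classes of $\mathbb S$ and in tautological classes from $\cC^{d+n}$.
\end{definition}

The Chern classes of $\mathbb J$ and of all $R\pi_*(\omega^a(bD))$ are tautological, by Grothendieck--Riemann--Roch. On $Z$ we have vector bundles $V_1=\pi_*\cO(D)$ and $V_2=\pi_*\omega(-D)$, and in $K$-theory
\begin{equation}\label{eq:V}
[V_2]=[\mathbb S],\qquad [V_1]=[R\pi_*\cO(D)]+[\mathbb S^\vee].
\end{equation}
Their Chern classes are therefore polynomials of the kind allowed in the definition.

\begin{proposition}\label{prop:push}
Assume \eqref{eq:BN}, and let $\gamma$ be a Brill--Noether class. Then the pushforward of $\gamma\cap[\cW_n]$ to $\cM'_n$ is tautological.
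\end{proposition}

\begin{proof}
We have
\[
\dim Z=3g-3+\rho+r=3g-3+d-rs=\dim\mathbb G-sd.
\]
So $Z$ has the expected dimension as the zero locus of a section of $\mathbb S^\vee\otimes\mathbb J$. The top Chern class $e$ of this bundle is then represented by a positive combination $z$ of the components of $Z$ \cite[\S14.1]{Ful}. The class $h=\sum_j\psi_{q_j}$ is ample on the fibers of $p$. As $\cW$ is irreducible, $p_*(h^r\cap z)=c\,[\cW]$ for some $c>0$. These identities persist after the smooth base change $\cM'_n\to\cM'$.

Let $\widetilde\gamma$ be a polynomial on $\mathbb G_n$ that restricts to $p^*\gamma$, as in the definition. By the projection formula, the class in question is the pushforward of $c^{-1}e\,h^r\,\widetilde\gamma$ from $\mathbb G_n$. Integration along the Grassmann bundle turns a polynomial in the Chern classes of $\mathbb S$ into one in those of $\mathbb E$. Forgetting the points $q_j$ then preserves tautological classes.
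\end{proof}

\part{The three remaining genera}

\section{Genus seven and eight}\label{sec:78}

\subsection{The open stratum}

We include genus $9$ in this subsection for later use. Consider the following data.
\[
\begin{array}{c|c|c|c}
g&X&G&g^r_d\\\hline
7&\mathrm{OG}^+(5,10)\subset\PP^{15}&\mathrm{Spin}_{10}&g^1_4\\
8&\Gr(2,6)\subset\PP^{14}&\mathrm{SL}_6&g^2_7\\
9&\mathrm{LG}(3,6)\subset\PP^{13}&\mathrm{Sp}_6&g^1_5
\end{array}
\]
Let $\cM^\circ\subset\cM_g$ be the open substack of curves that have no $g^r_d$.

\begin{theorem}[Mukai \cite{Muk93,Muk95,Muk10}]\label{thm:mukai}
A curve of genus $g$ is a transversal linear section of $X$ if and only if it lies in $\cM^\circ$. Such a section is canonically embedded in its span. Every isomorphism between two such sections is induced by an element of $G$, unique up to the center.
\end{theorem}

Let $P=\Gr(\dim X-1,H^0(X,\cO(1)))$, and let $U\subset P$ be the locus of transversal sections. This is a linear presentation with $m=1$.

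\begin{lemma}\label{lem:mukai}
The map $[U/G]_n\to\cM^\circ_n$ induces an isomorphism of coarse spaces. The image of $H_G^*(P)$ in $H^*(\cM^\circ)$ is tautological.
\end{lemma}

\begin{proof}
The set $P\setminus U$ is irreducible, because it is the image of a bundle of Schubert varieties over $X$. It meets a general line in $P$, since a Lefschetz pencil on a K3 section of $X$ has singular members. So it is a hypersurface, and $U$ is affine. The reductive group $G$ acts on $U$ with finite stabilizers, hence properly. Thus $[U/G]_n$ is a separated Deligne--Mumford stack. By Theorem~\ref{thm:mukai} the map on coarse spaces is a bijective morphism of normal complex varieties, so it is an isomorphism.

The ring $H^*_G(P)$ is generated by Chern classes of equivariant vector bundles. Its image therefore consists of algebraic classes, which are tautological by Theorem~\ref{thm:known}(2).
\end{proof}

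\begin{proposition}\label{prop:open}
For $g\in\{7,8\}$ and all $n$, the group $\PH^6(\cM^\circ_n)$ is tautological. For $g=9$, the group $\PH^6(\cM^\circ)$ is tautological.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:generation} and Lemma~\ref{lem:mukai}. They give the case $n=0$ at once. Pure classes of degrees $2$ and $4$ are tautological by Proposition~\ref{prop:boundary}. So it remains to treat the generators of degree $6$ of $H^*_G(X)$ as an algebra over $H^*(BG)$, on the universal curve over $[U/G]$.

For $g=8$ there are none: the algebra is generated by the Chern classes of the universal subbundle, which has rank $2$.

For $g=7$ the only one is $\ch_3(F)$, where $F$ is the dual of the universal subbundle of rank $5$. We have $T_X=\bigwedge^2F$, and therefore
\[
\ch_3(T_X)=\ch_3(F)+\ch_1(F)\ch_2(F).
\]
On the universal curve, the normal bundle sequence gives $[T_X]=[\omega^{-1}]+[K_1^\vee\otimes\cO(1)]$. It follows that $\ch_3(F)$ equals $\ch_3(K_1^\vee)$ plus a polynomial in pure classes of degrees $2$ and $4$. The class $\ch_3(K_1^\vee)$ comes from $H^*_G(P)$, so $\ch_3(F)$ is tautological.
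\end{proof}

\subsection{The Brill--Noether divisor}

Define a closed substack $\cN\subset\cM_g$ as follows. For $g=7$ it consists of the curves with a $g^2_6$. For $g=8$ it consists of the curves that have a $g^1_4$ or a theta characteristic with $h^0\ge3$. Put $\cM'=\cM_g\setminus\cN$, and let $\cW\to\cM'$ be the stack of Section~\ref{sec:linear} for $(r,d)=(1,4)$ in genus $7$ and $(r,d)=(2,7)$ in genus $8$. In both cases $\rho=-1$, and the image of $\cW$ is $\cM'\setminus\cM^\circ$.

\begin{theorem}[Mukai {\cite[\S6]{Muk95}}, Ide--Mukai \cite{IM}]\label{thm:ci}
Let $(C,\alpha)\in\cW$. Then $h^0(\alpha)=r+1$, and the systems $|\alpha|$ and $|\omega_C\otimes\alpha^{-1}|$ embed $C$ as a complete intersection
\begin{itemize}
\item of bidegrees $(1,1),(1,2),(1,2)$ in $\PP^1\times\PP^3$, if $g=7$;
\item of bidegrees $(1,1),(1,2),(2,1)$ in $\PP^2\times\PP^2$, if $g=8$.
\end{itemize}
\end{theorem}

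In this subsection $X$ denotes this product and $G=\mathrm{SL}_{r+1}\times\mathrm{SL}_s$. Write $H_{a,b}=H^0(X,\cO(a,b))$. We build a tower $P$ by first choosing a line $K_1\subset H_{1,1}$. In genus $7$ we then choose a plane $K_2\subset H_{1,2}/K_1H_{0,1}$. In genus $8$ we choose lines $K_2\subset H_{1,2}/K_1H_{0,1}$ and $K_3\subset H_{2,1}/K_1H_{1,0}$. Let $U\subset P$ be the open set on which these equations define a smooth connected curve $C$ in $\cM'$, and on which $H_{1,0}$ and $H_{0,1}$ restrict injectively to $C$.

\begin{lemma}\label{lem:ci}
This is a linear presentation, and $\cW\cong[U/G^{\mathrm{ad}}]$. In particular $\cW$ is smooth and satisfies \eqref{eq:BN}. Every class in $\PH^*(\cW_n)$ is a Brill--Noether class.
\end{lemma}

\begin{proof}
Adjunction gives $\omega_C=\cO_C(1,1)$. We claim that at every point of $U$ the sequences
\begin{equation}\label{eq:exact}
0\to K_j\to E_j\to H^0(C,L_j)\to0
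\end{equation}
are exact. Let $\mathcal F$ be the sum of the three line bundles that cut out $C$. Every summand of $\bigwedge^2\mathcal F^\vee\otimes L_j$ is acyclic, and $\bigwedge^3\mathcal F^\vee\otimes L_j$ has no cohomology outside degree $4$. The Koszul complex then shows that $K_j$ is the whole kernel. Surjectivity follows by counting dimensions. The three terms have dimensions $(1,8,7)$ and $(2,16,14)$ in genus $7$, and $(1,9,8)$, $(1,15,14)$, $(1,15,14)$ in genus $8$. Thus we have a linear presentation.

Let $\mathrm{Fr}\to\cW$ be the $G^{\mathrm{ad}}$-torsor of projective frames of $|\alpha|$ and $|\omega_C\otimes\alpha^{-1}|$. Taking $\alpha=\cO_C(1,0)$ defines an equivariant morphism $U\to\mathrm{Fr}$. Conversely, Theorem~\ref{thm:ci} gives a family of complete intersections in $X$ over the reduced space $\mathrm{Fr}$. The kernels in \eqref{eq:exact} have constant rank, so they define an inverse morphism $\mathrm{Fr}\to U$. Hence $\cW\cong[U/G^{\mathrm{ad}}]$. It is smooth and irreducible, of dimension $35-18=17$ in genus $7$ and $36-16=20$ in genus $8$. This proves \eqref{eq:BN}.

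By Proposition~\ref{prop:generation}, every pure class on $\cW_n$ comes from $H^*_G(P\times X^n)=H^*_{G^{\mathrm{ad}}}(P\times X^n)$. Over $Z$ the bundles $V_1$ and $V_2$ lift the torsor to $\mathrm{GL}_{r+1}\times\mathrm{GL}_s$. The pullback of the class to $Z_n$ is therefore a polynomial in the Chern classes of $V_1$, of $V_2$, of the $K_j$, and of the fibers of $\cO(D)$ and $\omega(-D)$ at the marked points. By \eqref{eq:exact},
\begin{align*}
[K_1]&=[V_1\otimes V_2]-[\mathbb E],\\
[K_2]&=[V_1\otimes\Sym^2V_2]-[K_1\otimes V_2]-[R\pi_*\omega^2(-D)],\\
[K_3]&=[\Sym^2V_1\otimes V_2]-[K_1\otimes V_1]-[R\pi_*\omega(D)],
\end{align*}
where the last line occurs only in genus $8$. Together with \eqref{eq:V}, this shows that the class is a Brill--Noether class.
\end{proof}

\subsection{The stratum of codimension two}

In both genera, $\cN$ has exactly one component $S$ of codimension $2$, and its other components have larger codimension.

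Indeed, a curve of genus $7$ with a $g^2_6$ is hyperelliptic, bielliptic, trigonal, or birational to a plane sextic. The first three loci have dimensions $13$, $12$ and $15$. The last is irreducible of dimension $16$, and its general member is the normalization of a sextic with three non-collinear nodes \cite{Harris}. In genus $8$, the curves with a $g^1_4$ form an irreducible locus of dimension $19$. The curves with a theta characteristic having $h^0\ge3$ form a locus of codimension at least $3$ \cite{Tei}.

In genus $7$ put $B=S$. In genus $8$ we first discard the curves with a $g^1_3$. They have codimension $4$, so this does not affect $\PH^6$. We then let $B$ be the stack of pairs $(C,\alpha)$ with $\alpha$ a $g^1_4$. It satisfies \eqref{eq:BN} for $(r,d)=(1,4)$, and it is generically finite over $S$. Its universal curve maps to a $\PP^1$-bundle over $B$. Let $\xi$ be the pullback of the relative anticanonical class of that bundle. It restricts to $\alpha^2$ on each curve, and by \eqref{eq:V} its values $\xi_i$ at the marked points are Brill--Noether classes.

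Every family of curves of genus $g$ whose Jacobians have endomorphism ring larger than $\ZZ$ has at most $2g-2$ moduli \cite{CGT}. Since $\dim S>2g-2$, the geometric generic curve of $B$ has $\End(J)=\ZZ$. It is not hyperelliptic, so it has no nontrivial automorphisms. We may therefore speak of the generic curve $C_F$ over the function field $F$ of $B$.

\begin{lemma}\label{lem:pic}
The group $\Pic(C_F)\otimes\QQ$ is spanned by the canonical class in genus $7$, and by the canonical class and $\xi$ in genus $8$.
\end{lemma}

\begin{proof}
The map $\Pic(C_F)\to\Pic(C_{F'})$ is injective for every field extension $F'/F$. So we may compute on any family that dominates $B$.

In genus $7$, let $Y$ be the blowup of $\PP^2$ at the three coordinate points. The smooth members of $|{-2K_Y}|$ dominate $S$. Let $F'$ be the function field of this linear system. The universal member is a projective bundle over $Y$, so $\Pic(Y)\to\Pic(C_{F'})$ is surjective. This map is equivariant for the finite group generated by the coordinate permutations and the standard Cremona involution, and the image of $\Pic(C_F)$ is invariant. The invariants in $\Pic(Y)\otimes\QQ$ are the multiples of $K_Y$. Averaging gives the claim, since $-K_Y$ restricts to the canonical class.

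In genus $8$, let $Y$ be the scroll $\PP(\cO(1)\oplus\cO(2)\oplus\cO(2))$ over $\PP^1$, with hyperplane class $H$ and fiber class $R$. The systems $|2H-2R|$ and $|2H-R|$ are free of base points. General members meet in a smooth tetragonal curve of genus $8$, on which $H$ is canonical and $R$ is the $g^1_4$. The two splitting types attached to this tetragonal curve in \cite[\S6]{Sch} are $(2,2,1)$ and $(2,1)$, and both are balanced. By semicontinuity the general point of $B$ has the same splitting types, so it arises in this way. The universal intersection over the space of pairs of equations is a vector bundle over $Y$. Hence the Picard group of its generic fiber is generated by $H$ and $R$.
\end{proof}

\begin{proposition}\label{prop:deep}
Let $g\in\{7,8\}$. Every algebraic cycle of codimension $3$ on $\cM^\flat_{g,n}$ supported over $\cN$ has tautological cohomology class.
\end{proposition}

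\begin{proof}
Consider an irreducible such cycle. If it does not dominate $S$, it is the preimage of a subvariety of codimension $3$ in $\cM_g$. It is then tautological by Theorem~\ref{thm:known}(2).

Otherwise it is a rational multiple of the pushforward of a divisor $T$ on $B_n$. Over $\overline F$, the quotient of $\Pic(C^n)$ by the pullbacks from the factors is $\bigoplus_{i<j}\End(J)$, which is generated by the diagonals. Taking Galois invariants, $\Pic(C_F^n)\otimes\QQ$ is spanned by the diagonals and the pullbacks of $\Pic(C_F)\otimes\QQ$. By Lemma~\ref{lem:pic}, $T$ is rationally equivalent to a $\QQ$-linear combination of three kinds of terms:
\begin{itemize}
\item divisors that do not dominate $B$, whose pushforwards were treated above;
\item the $\psi_i$, which push forward to multiples of $\psi_i\cdot[S]$, tautological by Theorem~\ref{thm:known}(2);
\item in genus $8$, the $\xi_i$, whose pushforwards are tautological by Proposition~\ref{prop:push}.\qedhere
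\end{itemize}
\end{proof}

\subsection{Assembling the strata}

\begin{proof}[Proof of Theorem~\ref{thm:C} for $g=7,8$]
By Proposition~\ref{prop:five} and Lemma~\ref{lem:flat}, it suffices to show that every $a\in\PH^6(\cM^\flat_{g,n})$ is tautological.

By Proposition~\ref{prop:open}, we may subtract a tautological class and assume that $a$ vanishes on $\cM^\circ_n$. The stack $\cW_n$ is smooth, and it maps properly onto $\cM'_n\setminus\cM^\circ_n$. By Lemma~\ref{lem:weights}(2), the restriction of $a$ to $\cM'_n$ is the Gysin image of a class in $\PH^4(\cW_n)$. This image is tautological by Lemma~\ref{lem:ci} and Proposition~\ref{prop:push}.

After a second subtraction, $a$ vanishes on $\cM'_n$. It has type $(3,3)$ by Proposition~\ref{prop:boundary}. By Lemma~\ref{lem:weights}(3) it is the class of an algebraic cycle supported over $\cN$, so it is tautological by Proposition~\ref{prop:deep}.
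\end{proof}

\section{Genus nine and the main results}\label{sec:9}

\subsection{Genus nine}

Let $\Gamma_{g,b}$ be the mapping class group of a surface of genus $g$ with $b$ boundary components. We use stability in the form stated in \cite[Theorems~1.1 and~1.2]{Wahl}.

\begin{theorem}[\cite{Harer,Bol,RW}]\label{thm:stability}
Let $3k\le2g$. The map $H_k(\Gamma_{g,b})\to H_k(\Gamma_{g,b+1})$ given by attaching a pair of pants is an isomorphism for $b\ge1$. So is the map $H_k(\Gamma_{g,1})\to H_k(\Gamma_{g,0})$ given by attaching a disc.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C} for $g=9$]
First let $a\in\PH^6(\cM_9)$. By Proposition~\ref{prop:open} we may assume that $a$ vanishes away from the locus of curves with a $g^1_5$. This locus is an irreducible unirational divisor \cite{AC81}. By Proposition~\ref{prop:boundary} and Lemma~\ref{lem:weights}(3), the class $a$ is algebraic. It is then tautological by Theorem~\ref{thm:known}(2).

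Now let $n\ge1$. The tangent lines at the marked points give a homotopy fibration
\[
B\Gamma_{9,n}\longrightarrow\cM_{9,n}\longrightarrow(\CC\PP^\infty)^n.
\]
By Theorem~\ref{thm:stability}, the composite $H^k(\cM_9)\to H^k(\cM_{9,n})\to H^k(\Gamma_{9,n})$ is an isomorphism for $k\le6$. So the rows $k\le 6$ of the Serre spectral sequence consist of permanent cycles, represented by polynomials in the $\psi_i$ with coefficients in $H^*(\cM_9)$. It follows that
\[
H^*(\cM_9)[\psi_1,\dots,\psi_n]\longrightarrow H^*(\cM_{9,n})
\]
is surjective in degrees at most $6$. By strictness, $\PH^6(\cM_{9,n})$ is spanned by products of $\psi$ classes with pure classes of even degree at most $6$ on $\cM_9$. These are tautological, by the case $n=0$ and Proposition~\ref{prop:boundary}.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $g\notin\{7,8,9\}$ this is part of Theorem~\ref{thm:known}(1). For $g\in\{7,8,9\}$ it follows from Theorem~\ref{thm:C} and Proposition~\ref{prop:boundary}.
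\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Part (1) holds because tautological classes are algebraic. For (2) we argue as in \cite[\S3]{Pay}. The stack $\Mbar_{g,n}$ is smooth and proper over $\ZZ$, and the tautological cycles are defined over $\ZZ$. By Theorem~\ref{thm:A} and smooth proper base change, their classes span $H^6(-,\QQ_\ell(3))$ of every geometric fiber of characteristic different from $\ell$. In particular they span the Galois invariants. Part (3) is Poincar\'e duality, since both $H^6$ and $H_6$ are tautological.
\end{proof}

\end{document}
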